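\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{question}{Question}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Var}{\mathrm{Var}}
\newenvironment{proof}{\par\noindent{\bf Proof\ }}{\hfill\rule{1.5ex}{1.5ex}\\[2mm]}

\begin{document}
\title{Testing for geometry in random graphs\\ when the latent distribution is unknown}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider testing $G(n,p)$, with $p$ fixed, against a geometric graph on $n$ independent points of $\Sph^{d-1}$ whose common law is arbitrary and unknown. For uniform points, geometry is known to be detectable up to dimension $n^3$. We prove that without this assumption the threshold is $n^{1+o(1)}$. The main step is to construct a distribution on the sphere, in nearly linear dimension, whose geometric graph converges to $G(n,p)$ in total variation. Thus independent points can be almost as hard to detect as points placed by an adversary. The construction is recursive, and its analysis rests on a second moment inequality for graphs built from independent blocks over a hidden partition. We also show that signed quadrilaterals give an efficient test, valid for all latent distributions at once, when $d\ll n^{2/3}$. We end by showing that stochastic block models can be imitated in nearly linear dimension as well.
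\end{abstract}

\section{Introduction}

Before embedding a network in a Euclidean space, one would like evidence that there is some geometry to be found. Bubeck, Ding, Eldan and R\'acz~\cite{BDER} turned this into a testing problem. For dense graphs with latent points uniform on $\Sph^{d-1}$, they showed that geometry is visible when $d\ll n^3$ and invisible when $d\gg n^3$. A statistician, however, does not know how the latent points are distributed. In this paper we determine how much of that range survives when nothing is assumed about their law.

\medskip

Fix $p\in(0,1)$. The null hypothesis is
\[
H_0: G\sim G(n,p).
\]
Given a probability measure $\mu$ on $\Sph^{d-1}$ and $t\in\R$, let $G(n,\mu,t)$ be the graph on $[n]$ obtained by drawing $X_1,\dots,X_n$ independently from $\mu$ and joining $i\neq j$ when $\langle X_i,X_j\rangle\ge t$. Let $\mathcal M(p,d)$ be the set of pairs $(\mu,t)$ with $\P(\langle X_1,X_2\rangle\ge t)=p$. The alternative is composite:
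\[
H_1: G\sim G(n,\mu,t)\quad\text{for some }(\mu,t)\in\mathcal M(p,d).
\]
We measure the difficulty of the problem by the minimax risk
\[
\mathcal R(n,p,d):=\inf_{\psi}\Big\{\P\big(\psi(G(n,p))=1\big)+\sup_{(\mu,t)\in\mathcal M(p,d)}\P\big(\psi(G(n,\mu,t))=0\big)\Big\},
\]
where $\psi$ ranges over all $\{0,1\}$-valued tests.

\medskip

If the points may be chosen jointly, dimension $n$ is enough to produce any graph: for an adjacency matrix $A$, take unit vectors with Gram matrix $I+A/n$. Independent points are much more constrained. Each vertex must pick its position with no knowledge of the others, and the correlations that this creates are what the tests in~\cite{BDER} detect. Our main finding is that the constraint is almost free. For a suitable $\mu$ in dimension $n^{1+o(1)}$, no test sees these correlations.

\subsection{Related work}

For the uniform measure, the sparse case of the problem in~\cite{BDER} was taken up in~\cite{BBN,LMSY,DMSWX1,HMS,DMSWX2}. The threshold is now known to be $(np\log(1/p))^3$ when $p\to0$ and $p\ge n^{-1+\delta}$~\cite{DMSWX2}.

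Earlier work on other latent laws points to the robustness of the exponent $3$. For anisotropic Gaussian points, the transition occurs when an effective dimension, which is at most $d$, is of order $n^3$~\cite{EM,BBH}. For Wishart matrices with i.i.d.\ log-concave entries, the Gaussian approximation holds for $d\gg n^3$ up to logarithmic factors~\cite{BG}. We know of no earlier distribution on the sphere whose geometric graph converges to $G(n,p)$ with $d=o(n^3)$.

\medskip

Smaller thresholds are known when the model is changed in other ways. Random connection rules hide geometry behind independent noise~\cite{LR,MWX,HL}, whereas our edges are determined by the distances. The two results closest to ours are due to Bangachev and Bresler. In~\cite{BB1} they replace the sphere by the torus with the $L_\infty$ metric. There signed quadrilaterals outperform triangles, and they are optimal among low-degree tests up to logarithmic factors. In~\cite{BB2} they show that the uniform spherical model cannot be told from $G(n,p)$ in dimension $np\,\mathrm{polylog}(n)$ if an adversary may alter a small fraction of the edges. We allow no alterations.

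\medskip

Several of our tools come from elsewhere. Counting geometric graphs with Warren's theorem~\cite{Warren} follows Alon, Frankl and R\"odl~\cite{AFR}. Quadrilateral counts are central to quasirandomness~\cite{CGW} and to network testing~\cite{JKL}, and our lower bound on their mean adapts Forster's argument for sign-rank~\cite{Forster}. Our embedding isolates one term of a sum by means of weights that are powers of a small parameter with quadratic exponents. This device goes back to Strassen's degenerations of the matrix multiplication tensor~\cite{Strassen}.

\subsection{Contributions and content of the paper}

Logarithms are natural, limits are taken as $n\to\infty$, and $p_*:=\min\{p,1-p\}$. Our results are collected in the following theorem.

\begin{theorem}\label{th:main}
Let $p\in(0,1)$ be fixed.
\begin{enumerate}[(a)]
\item There is $c_p>0$ such that $\mathcal R(n,p,d)\to0$ whenever $d\le c_pn$.
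\item If $d/n^{2/3}\to0$, then a polynomial time test has risk tending to $0$.
\item If $d\ge n\exp\big(12\sqrt{\log n\log\log n}\big)$, then $\mathcal R(n,p,d)\to1$.
\end{enumerate}
\end{theorem}

Parts (a) and (c) together place the threshold at $d=n^{1+o(1)}$. Part (a) is a standard counting argument, given in Section~\ref{sec:count}, and it holds for arbitrary configurations of points.

\medskip

For part (b), let $\overline A_{i,j}=A_{i,j}-p$ be the centered adjacency matrix of $G$, and define the number of \emph{signed quadrilaterals} by
\[
\tau(G):=\sum_{i,j,k,l\text{ distinct}}\overline A_{i,j}\overline A_{j,k}\overline A_{k,l}\overline A_{l,i}.
\]
Write $(n)_j=n(n-1)\cdots(n-j+1)$. Sections~\ref{sec:mean} and~\ref{sec:var} prove the following.

\begin{theorem}\label{th:quad}
Let $p\in(0,1)$ be fixed and $d/n^{2/3}\to0$. The test that rejects $H_0$ when $\tau(G)>\frac12(n)_4\,p_*^4(d+1)^{-3}$ has risk tending to $0$.
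\end{theorem}

Part (c) is the core of the paper. It holds in the strong form that a single alternative defeats every test.

\begin{theorem}\label{th:hide}
Let $p\in(0,1)$ be fixed and $d\ge n\exp\big(12\sqrt{\log n\log\log n}\big)$. There are $(\mu,t)=(\mu_n,t_n)\in\mathcal M(p,d)$, where $\mu$ has a positive continuous density on $\Sph^{d-1}$, such that
\[
\TV\big(G(n,\mu,t),G(n,p)\big)\to0 .
\]
\end{theorem}

The construction, in Section~\ref{sec:construction}, repeats one step. Each vertex draws a class $a\in[m]$ and $2m-1$ independent latent vectors for a smaller model. We combine these into one vector so that two vertices with classes $a$ and $a'$ compare only their vectors with index $a+a'$. The graph then splits into about $m^2/2$ independent blocks, each on about $2n/m$ vertices, while the dimension grows by a factor of only $2m$.

If the classes were revealed, the $\chi^2$ divergences of the blocks from independence would accumulate, at a cost of a factor $m^2$. The main estimate of Section~\ref{sec:lower} shows that hiding the classes recovers this factor, up to logarithms, for $m\approx\sqrt n$. We can therefore recurse, and after $O(\log\log n)$ steps the blocks are small enough to be treated directly.

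\medskip

In Section~\ref{sec:sbm} we show that community structure can be imitated in the same way.

\begin{theorem}\label{th:sbm}
Fix a stochastic block model with finitely many i.i.d.\ vertex types and connection probabilities in $(0,1)$, and let $B_n$ be its graph on $n$ vertices. For $d$ as in Theorem~\ref{th:hide}, there are measures $\mu=\mu_n$ on $\Sph^{d-1}$ with $\TV(G(n,\mu,0),B_n)\to0$.
\end{theorem}

Our results have three limitations. We do not treat sparse graphs. We do not know whether the factor $n^{o(1)}$ in Theorem~\ref{th:hide} can be replaced by an arbitrary factor tending to infinity. Finally, the efficient test does not reach the threshold, which leaves the following question.

\begin{question}
Is there a polynomial time test whose risk tends to $0$ whenever $d\le n^{1-\eps}$, for every fixed $\eps>0$?
\end{question}

\section{An estimate for signed quadrilaterals in a geometric graph}\label{sec:mean}

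Fix $(\mu,t)\in\mathcal M(p,d)$, and set
\[
U(x,y):=\one\{\langle x,y\rangle\ge t\}-p,\qquad
q:=\E\big[U(X_1,X_2)U(X_2,X_3)U(X_3,X_4)U(X_4,X_1)\big],
\]
so that $\E\,\tau(G(n,\mu,t))=(n)_4\,q$. In this section we bound $q$ from below, uniformly in $\mu$.

\begin{lemma}\label{lem:mean}
We have $q\ge p_*^4(d+1)^{-3}$.
\end{lemma}

We use the following result of Forster~\cite{Forster}; see also~\cite[Lemma 26]{AMY}.

\begin{lemma}\label{lem:forster}
Let $N\ge D$, and let $u_1,\dots,u_N\in\R^D$ be such that any $D$ of them are linearly independent. There is an invertible matrix $B$ for which the vectors $\hat u_i=Bu_i/\|Bu_i\|$ satisfy $\sum_i\hat u_i\hat u_i^{T}=(N/D)I$.
\end{lemma}

\begin{proof}\textbf{of Lemma~\ref{lem:mean}}
Let $D=d+1$ and $N\ge D$. Draw $X_1,\dots,X_N$ from $\mu$, and let $W$ be the matrix $(U(X_i,X_j))_{i,j\le N}$. For $t'$ slightly smaller than $t$, the vectors $u_i=(X_i,1)$ and $v_j=(X_j,-t')$ satisfy $W_{i,j}\langle u_i,v_j\rangle>0$ for all $i,j$. This remains true after a small perturbation that puts the $u_i$ in general position.

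Take $B$ from Lemma~\ref{lem:forster}, let $\hat v_j$ be the unit vector in the direction of $(B^{-1})^Tv_j$, and put $M_{i,j}=\langle\hat u_i,\hat v_j\rangle$. The matrix $M$ has rank at most $D$ and the same signs as $W$. Its entries lie in $[-1,1]$, and $\sum_{i,j}M_{i,j}^2=N^2/D$. Writing $\|\cdot\|_r$ for the Schatten norms, H\"older's inequality gives
\[
p_*\|M\|_2^2\le p_*\sum_{i,j}|M_{i,j}|\le\sum_{i,j}W_{i,j}M_{i,j}\le\|W\|_4\|M\|_{4/3}\le\|W\|_4\,D^{1/4}\|M\|_2 .
\]
Hence $\Tr(W^4)\ge p_*^4N^4D^{-3}$. Since $\E\,\Tr(W^4)=(N)_4\,q+O(N^3)$, the lemma follows on letting $N\to\infty$.
\end{proof}

\section{Proof of Theorem~\ref{th:quad}}\label{sec:var}

Let $q_0=p_*^4(d+1)^{-3}$. By assumption $n^2q_0\to\infty$.

Under $H_0$, the terms of $\tau$ that belong to different quadrilaterals are centered and uncorrelated, and each quadrilateral is counted eight times. Thus $\E\,\tau=0$ and $\Var(\tau)\le8n^4$. By Chebyshev's inequality, the test rejects with probability $O((n^2q_0)^{-2})$.

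\medskip

Now let $G\sim G(n,\mu,t)$. Let $T$ be the self-adjoint operator on $L^2(\mu)$ with kernel $U$, and let $U_r(x,y)=\E[U(x,X_1)U(X_1,X_2)\cdots U(X_{r-1},y)]$ be the kernel of $T^r$. We have $|U_r|\le1$, $q=\Tr(T^4)$ and $\|T\|_{\rm op}\le q^{1/4}\le1$. Therefore
\[
\E\,U_3(X_1,X_2)^2\le\E\,U_2(X_1,X_2)^2=q,\qquad 0\le U_4(x,x)=\|TU(x,\cdot)\|_{L^2(\mu)}^2\le q^{1/2}.
\]

Consider two terms of $\tau$ that share exactly $j$ vertices. There are $O(n^{8-j})$ such pairs. If $j=0$, the terms are independent. Otherwise they are independent given the shared points, and their covariance is at most the mean of their product. We bound this mean as follows.
\begin{itemize}
\item If $j=1$, it equals $\E\,U_4(X_1,X_1)^2\le q^{1/2}\,\E\,U_4(X_1,X_1)=q^{3/2}$.
\item If $j\in\{2,3\}$, the conditional mean of each term is a product of factors bounded by $1$. One of these factors is $U_2$ or $U_3$, evaluated at two different shared points. By Cauchy--Schwarz, the mean is at most $q$.
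\item If $j=4$, it is at most $1$.
\end{itemize}
It follows that
\[
\frac{\Var(\tau)}{(\E\,\tau)^2}\le C\Big((n^2q)^{-1/2}+(n^2q)^{-1}+(n^2q)^{-2}\Big)
\]
for a universal constant $C$. By Lemma~\ref{lem:mean} we have $q\ge q_0$, so the right hand side tends to $0$ uniformly over $\mathcal M(p,d)$. As the test rejects whenever $\tau>\frac12\E\,\tau$, Chebyshev's inequality completes the proof.

\section{Proof of the counting bound}\label{sec:count}

Here we prove Theorem~\ref{th:main}(a). Let $\mathcal F$ be the set of graphs on $[n]$ given by the rule $\langle x_i,x_j\rangle\ge t$, for some $x_1,\dots,x_n\in\R^d$ and $t\in\R$. The test rejects $H_0$ when $G\in\mathcal F$, so it never errs under $H_1$. Since $\mathcal F$ grows with $d$, we may assume that $d=\lfloor cn\rfloor$, for a small constant $c>0$.

Warren's theorem~\cite{Warren} states that $s\ge\ell$ real polynomials of degree at most $2$ in $\ell$ variables attain at most $(8es/\ell)^\ell$ sign patterns in $\{-,+\}^s$. After lowering $t$ slightly, every graph in $\mathcal F$ corresponds to such a pattern for the $\binom n2$ polynomials $\langle x_i,x_j\rangle-t$, in $\ell=nd+1$ variables. Hence $\log|\mathcal F|\le(c\log(4e/c)+o(1))n^2$. Under $H_0$, each graph has probability at most $\exp(-p_*\binom n2)$. So $\P(G(n,p)\in\mathcal F)\to0$ as soon as $c\log(4e/c)<p_*/2$.

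\section{A recursive geometric graph}\label{sec:construction}

In this section we define a random graph combinatorially, and then realize it on the sphere. The recursion starts from a geometric graph on a closed curve. Let $\mathbb T=\R/2\pi\mathbb Z$.

\begin{lemma}\label{lem:circle}
There are an integer $J=J(p)$, a continuous map $\varphi:\mathbb T\to\R^{2J+1}$ and a nonconstant even trigonometric polynomial $\kappa$ such that $\langle\varphi(\theta),\varphi(\theta')\rangle=\kappa(\theta-\theta')$, and $\P(\kappa(\theta)>0)=p$ for uniform $\theta$.
\end{lemma}

\begin{proof}
Let $c_j=2(1-j/(J+1))$. The Fej\'er kernel $F(\theta)=1+\sum_{j=1}^Jc_j\cos(j\theta)$ satisfies
\[
0\le F(\theta)\le\frac1{(J+1)\sin^2(\theta/2)} .
\]
Choose $J\ge1$ so large that $\P(F(\theta)>1)\le p$. The level sets of $F$ are finite, so $s\mapsto\P(F(\theta)-1+s>0)$ is continuous, and it equals $1$ at $s=1$. It therefore equals $p$ for some $s\in[0,1]$. Take $\kappa=F-1+s$, and let $\varphi(\theta)$ have the coordinates $\sqrt s$, $\sqrt{c_j}\cos(j\theta)$ and $\sqrt{c_j}\sin(j\theta)$, $j\in[J]$.
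\end{proof}

Let $m_1,\dots,m_L$ be positive integers. A \emph{label of depth $0$} is a uniform point of $\mathbb T$. For $i\ge1$, a \emph{label of depth $i$} is a tuple
\[
\omega=(a;\,\omega_2,\omega_3,\dots,\omega_{2m_i})
\]
with independent entries, where the \emph{class} $a$ is uniform on $[m_i]$ and the \emph{sublabels} $\omega_s$ are labels of depth $i-1$. Define
\[
\kappa_0(\theta,\theta')=\kappa(\theta-\theta'),\qquad\kappa_i(\omega,\omega')=\kappa_{i-1}(\omega_{a+a'},\omega'_{a+a'}).
\]
For a finite set $V$, the graph $\Gamma_i(V)$ is obtained by giving the elements of $V$ independent labels of depth $i$, and joining two of them when $\kappa_i$ is positive on their labels. Each edge is present with probability $p$.

\begin{lemma}\label{lem:embed}
Let $D=(2J+1)\prod_{i=1}^L(2m_i-1)$ and $d\ge D$. There is $(\mu,t)\in\mathcal M(p,d)$, where $\mu$ has a positive continuous density, such that $\TV(G(n,\mu,t),\Gamma_L([n]))\le2/n$.
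\end{lemma}

\begin{proof}
We first show that for every $i$ and every $\delta>0$ there is a bounded map $\Phi_i$, from labels of depth $i$ to the Euclidean space of dimension $(2J+1)\prod_{j\le i}(2m_j-1)$, such that independent labels satisfy
\begin{equation}\label{eq:sign}
\P\big(\langle\Phi_i(\omega),\Phi_i(\omega')\rangle\,\kappa_i(\omega,\omega')>0\big)\ge1-\delta .
\end{equation}
For $i=0$ take $\Phi_0=\varphi$. For $i\ge1$, take $\Phi_{i-1}$ with error $\delta/2$, and for $\eta>0$ set
\begin{equation}\label{eq:embed}
\Phi_i(\omega)=\bigoplus_{s=2}^{2m_i}\eta^{(s-2a)^2}\,\Phi_{i-1}(\omega_s).
\end{equation}
Since $(s-2a)^2+(s-2a')^2=2(a-a')^2+2(s-a-a')^2$, we have
\[
\eta^{-2(a-a')^2}\langle\Phi_i(\omega),\Phi_i(\omega')\rangle=\sum_s\eta^{2(s-a-a')^2}\langle\Phi_{i-1}(\omega_s),\Phi_{i-1}(\omega'_s)\rangle .
\]
As $\eta\to0$, the sum converges to its term with $s=a+a'$. With probability at least $1-\delta/2$, this term is nonzero and has the sign of $\kappa_i(\omega,\omega')$. So~\eqref{eq:sign} holds for small $\eta$.

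\medskip

Now take $\delta=n^{-3}$ and view $\Phi_L(\omega)$ as a vector in $\R^d$. Add to it an independent Gaussian vector with covariance $\eta'I$, and let $X$ be the normalization of the sum. The law $\mu$ of $X$ has a positive continuous density. For small $\eta'>0$, the events $\{\langle X,X'\rangle\ge0\}$ and $\{\kappa_L(\omega,\omega')>0\}$ differ with probability at most $2\delta$.

The law of $\langle X,X'\rangle$ has no atoms, so we can choose $t$ with $(\mu,t)\in\mathcal M(p,d)$. The events $\{\langle X,X'\rangle\ge t\}$ and $\{\langle X,X'\rangle\ge0\}$ are nested, and their probabilities differ by at most $2\delta$. Thus the two graphs disagree on a given pair with probability at most $4\delta$, and a union bound finishes the proof.
\end{proof}

\section{Proof of the lower bound}\label{sec:lower}

We first fix the parameters. All inequalities involving $n$ are asserted for $n$ large enough in terms of $p$. Put
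\[
R=\exp\big(\sqrt{\log n\log\log n}\big),\qquad k=\big\lceil\sqrt{\log n/\log\log n}\,\big\rceil .
\]
Starting from $n$, apply the map $x\mapsto16\lceil\sqrt x\rceil$ until the value is at most $\log^5n$. Denote the resulting sequence by $n=n_L>n_{L-1}>\dots>n_1$, and set
\[
m_1=\lceil R^{11}\rceil,\qquad m_i=\lceil\sqrt{n_i}\rceil\quad(2\le i\le L).
\]
For $i\ge2$ we then have $n_{i-1}=16m_i$, $n_i\le m_i^2\le2n_i$ and $m_i\ge\log^{5/2}n$. In particular $n_{i-1}\le n_i^{2/3}$ and $m_i\le32n_i/n_{i-1}$, which gives
\begin{equation}\label{eq:param}
L\le3\log\log n,\qquad\prod_{i=2}^Lm_i\le32^Ln .
\end{equation}
The dimension in Lemma~\ref{lem:embed} is therefore $D\le nR^{11+o(1)}\le nR^{12}$, and Theorem~\ref{th:hide} reduces to the following statement.

\begin{proposition}\label{prop:main}
With these parameters, $\TV(\Gamma_L([n]),G(n,p))\to0$.
\end{proposition}

The proof is a truncated second moment computation. Section~\ref{sec:good} introduces the truncation, Section~\ref{sec:fourier} bounds the Fourier coefficients, Section~\ref{sec:step} contains the main estimate, and Section~\ref{sec:conclude} iterates it.

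\subsection{Blocks and good labelings}\label{sec:good}

Suppose that the elements of $V$ have labels of depth $i\ge1$, and let $V_\alpha$ be the set of those with class $\alpha$. For $\alpha\le\beta$, the \emph{block} $(\alpha,\beta)$ consists of the pairs with one end in $V_\alpha$ and the other in $V_\beta$. On this block, $\Gamma_i(V)$ agrees with the graph $\Gamma_{i-1}(V_\alpha\cup V_\beta)$ built from the sublabels with index $\alpha+\beta$. The sublabel with index $s$ of a vertex with class $a$ is used only for the pair of classes $\{a,s-a\}$. Hence, \emph{given the classes, different blocks use independent families of sublabels}.

\medskip

We call a labeling of depth $1$ \emph{good} if at most $k$ elements share their class with another element. For $i\ge2$, a labeling of depth $i$ is \emph{good} if no class has more than $8m_i$ elements and, for all $\alpha\le\beta$, the labeling of $V_\alpha\cup V_\beta$ by the sublabels with index $\alpha+\beta$ is good.

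\begin{lemma}\label{lem:good}
The labeling of $[n]$ of depth $L$ is good with probability tending to $1$.
\end{lemma}

\begin{proof}
Let $b_i$ be the largest probability that the labeling of depth $i$ of a set of size at most $n_i$ is not good.

At depth $1$, failure implies that there is a forest with $\lceil k/2\rceil$ edges, each joining two elements of the same class. Since $n_1^2\le R$ and $R^k\ge n$, we get $b_1\le(n_1^2/m_1)^{k/2}\le R^{-5k}\le n^{-5}$.

For $i\ge2$, the size of a class is binomial with mean at most $m_i$, so it exceeds $8m_i$ with probability at most $(e/8)^{8m_i}\le n^{-5}/m_i$. If no class is that large, then every $V_\alpha\cup V_\beta$ has at most $n_{i-1}$ elements. Hence $b_i\le n^{-5}+m_i^2b_{i-1}$, and~\eqref{eq:param} gives $b_L\le L\,32^{2L}n^{-3}\to0$.
\end{proof}

\subsection{The Fourier coefficients}\label{sec:fourier}

We identify a graph $H$ with its set of edges. Its vertices are the endpoints of these edges, and $v(H)$ and $e(H)$ denote the numbers of vertices and edges. Given classes for the vertices, $H_{\alpha\beta}$ is the part of $H$ in the block $(\alpha,\beta)$. We call $H$ \emph{admissible} if no $H_{\alpha\beta}$ has a vertex of degree one.

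\begin{lemma}\label{lem:adm}
Let $\Delta\ge1$, and let $Y$ be the set of vertices of $H$ that have a neighbor of degree at most $\Delta$. If the classes are independent and uniform on $[m]$, then
\[
\P(H\text{ is admissible})\le(\Delta/\sqrt m)^{|Y|}.
\]
\end{lemma}

\begin{proof}
For each $y\in Y$, fix a neighbor $x(y)$ of degree at most $\Delta$. If $H$ is admissible, then $x(y)$ has another neighbor $y'$ in the same class as $y$. There are at most $\Delta^{|Y|}$ choices for the map $y\mapsto y'$. For each choice, the pairs $\{y,y'\}$ cover $Y$, so they contain a forest with at least $|Y|/2$ edges. The probability that each edge of this forest lies within a class is at most $m^{-|Y|/2}$.
\end{proof}

A \emph{weight} is a nonnegative, isomorphism invariant function $\pi$ on graphs that has $\pi(\emptyset)=1$ and vanishes on graphs with a vertex of degree one. Note that $\pi(H)\ne0$ implies $v(H)\le e(H)$. For a weight $\pi$ and an integer $m$, define
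\begin{equation}\label{eq:lift}
(\mathcal T_m\pi)(H):=\E\Big[\one\{\text{no class contains more than $8m$ vertices of $H$}\}\prod_{\alpha\le\beta}\pi(H_{\alpha\beta})\Big],
\end{equation}
where the classes are independent and uniform on $[m]$. This is again a weight. Let
\[
\pi_1(H)=\one\{v(H)\le k\text{ and $H$ has no vertex of degree one}\}\,(k/\sqrt{m_1})^{v(H)},
\]
and let $\pi_i=\mathcal T_{m_i}\pi_{i-1}$ for $i\ge2$. Finally, put
\[
\chi_H=\prod_{\{x,y\}\in H}\frac{A_{x,y}-p}{\sqrt{p(1-p)}},\qquad\sigma=\sqrt{(1-p_*)/p_*},
\]
so that $|\chi_H|\le\sigma^{e(H)}$.

\begin{lemma}\label{lem:fourier}
Let $A$ be the adjacency matrix of $\Gamma_i(V)$, where $i\ge1$, and let $\mathcal G$ be the event that the labeling of $V$ is good. For every graph $H$ on $V$,
\[
\big|\E[\chi_H\one_{\mathcal G}]\big|\le\sigma^{e(H)}\pi_i(H).
\]
\end{lemma}

\begin{proof}
Let $i=1$ and condition on the classes, which determine $\mathcal G$. If a vertex has degree one in some $H_{\alpha\beta}$, then its angle with index $\alpha+\beta$ enters exactly one factor of $\chi_H$. By Lemma~\ref{lem:circle}, that factor averages to $0$ over this angle. So only the event that $H$ is admissible contributes. On this event $H$ has no vertex of degree one, and each of its vertices shares its class with another one. On $\mathcal G$ this forces $v(H)\le k$, and then Lemma~\ref{lem:adm} with $\Delta=k$ gives the claim.

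For $i\ge2$, condition again on the classes. The conditional expectation is zero if a class has more than $8m_i$ elements. Otherwise it factorizes over the blocks, and the claim follows by applying the induction hypothesis to each factor.
\end{proof}

\subsection{The effect of a hidden partition}\label{sec:step}

For a weight $\pi$, an integer $N$ and $z\ge1$, define
\[
Z(\pi;N,z):=\sum_{\emptyset\ne H\subseteq K_N}z^{e(H)}\pi(H)^2 .
\]
The next lemma is the main estimate of the paper. It passes from order $m$ to order $m^2$ vertices, and the loss in $Z$ is only logarithmic in $m$ for a suitable choice of $\Delta$.

\begin{lemma}\label{lem:step}
Let $\pi$ be a weight, $z\ge1$, $1\le\Delta\le\sqrt m$ and $N\le2m^2$. If $\eps:=Z(\pi;32m,16z)\le1$, then
\[
\log\big(1+Z(\mathcal T_m\pi;N,z)\big)\le8193\,\Delta^4\eps+7m^22^{-\Delta}.
\]
\end{lemma}

\begin{proof}
Write $\pi'=\mathcal T_m\pi$ and
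\[
K=16m,\qquad\rho=\Delta/\sqrt m,\qquad\xi=2^{-\Delta},\qquad w(H)=(8z)^{e(H)}\pi(H)^2 .
\]

\emph{Step 1: a bound for each graph.}
Let $\widetilde\E$ denote expectation when the class of each element of $[N]$ is the first coordinate of its image under a uniformly random injection $[N]\to[m]\times[K]$. Every class then has at most $K$ elements. Consider an assignment of classes to $v$ given vertices, with $s_\alpha\le K/2$ vertices in class $\alpha$. Its probability under the injection is
\[
\frac{\prod_\alpha(K)_{s_\alpha}}{(mK)_v}\ge2^{-v}m^{-v},
\]
compared with $m^{-v}$ for independent classes.

The integrand in~\eqref{eq:lift} vanishes unless $H$ is admissible. So Cauchy--Schwarz, Lemma~\ref{lem:adm} and the last comparison give
\[
\pi'(H)^2\le\rho^{|Y(H)|}\,2^{v(H)}\,\widetilde\E\prod_{\alpha\le\beta}\pi(H_{\alpha\beta})^2,
\]
where $Y(H)$ is the set in Lemma~\ref{lem:adm}. Let $B(H)$ be the set of vertices of degree larger than $\Delta$. Since $\Delta|B(H)|\le2e(H)$, we have $1\le4^{e(H)}\xi^{|B(H)|}$. Using also that $v(H)\le e(H)$ whenever $\pi'(H)\neq0$, we obtain
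\begin{equation}\label{eq:each}
z^{e(H)}\pi'(H)^2\le\xi^{|B(H)|}\rho^{|Y(H)|}\,\widetilde\E\prod_{\alpha\le\beta}w(H_{\alpha\beta}).
\end{equation}

\emph{Step 2: summing over graphs.}
Fix the classes, and let $S$ contain each element of $[N]$ independently with probability $\rho$. If $H_{\alpha\beta}$ has no vertex in $B(H)$, then all its vertices belong to $Y(H)$. Consequently
\[
\rho^{|Y(H)|}\le\P_S\big(\text{each $H_{\alpha\beta}$ has a vertex in $B(H)$ or has all its vertices in $S$}\big).
\]
Let $P_{\alpha\beta}(S)$ be the sum of $w$ over the nonempty graphs in the block $(\alpha,\beta)$ with all vertices in $S$. For $B\subseteq[N]$, let $Q_{\alpha\beta}(B)$ be the sum of $w$ over the graphs in that block with a vertex in $B$. We sum~\eqref{eq:each} over all $H$, including the empty graph, and let $B$ range over all sets instead of only $B(H)$. This yields
\begin{equation}\label{eq:sum}
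1+Z(\pi';N,z)\le\widetilde\E\sum_{B\subseteq[N]}\xi^{|B|}\,\E_S\prod_{\alpha\le\beta}\big(1+P_{\alpha\beta}(S)+Q_{\alpha\beta}(B)\big).
\end{equation}

\emph{Step 3: the contribution of a block.}
A block involves at most $2K=32m$ vertices, so we may regard its graphs as graphs on $[2K]$. The definition of $\eps$ and the inequality $v(H)\le2^{e(H)}$ show that
\[
\sum_{\emptyset\ne H\subseteq K_{2K}}v(H)w(H)\le\eps .
\]
By symmetry, the graphs containing a given vertex contribute at most $\eps/(2K)$ to the sum of $w$. Each vertex belongs to $m$ blocks, and therefore
\begin{equation}\label{eq:Q}
\sum_{\alpha\le\beta}Q_{\alpha\beta}(B)\le|B|\,m\eps/(2K)\le|B| .
\end{equation}

Again by symmetry, among the graphs on $[2K]$ with $v$ vertices, those inside a given set of size $s$ carry a fraction $\binom sv/\binom{2K}v\le(s/2K)^v$ of the sum of $w$. A nonempty graph with $w\ne0$ has at least three vertices, and at least four if it is bipartite. With $u_\alpha=|S\cap V_\alpha|/K\in[0,1]$, we deduce that
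\[
P_{\alpha\beta}\le\eps\Big(\frac{u_\alpha+u_\beta}2\Big)^4\le\eps\,\frac{u_\alpha^4+u_\beta^4}2\quad(\alpha<\beta),\qquad P_{\alpha\alpha}\le\eps u_\alpha^3\le\eps\big(mu_\alpha^4+m^{-3}\big).
\]
Summing over the blocks,
\begin{equation}\label{eq:P}
\sum_{\alpha\le\beta}P_{\alpha\beta}(S)\le\eps+2\eps m\sum_{\alpha}u_\alpha^4 .
\end{equation}

\emph{Step 4: averaging over $S$.}
The variables $s_\alpha=Ku_\alpha$ are independent and binomial, with at most $K$ trials and success probability $\rho$. If $u_\alpha\le8\rho$, then $2\eps mu_\alpha^4\le8192\,\eps\Delta^4/m$. In all cases $2\eps mu_\alpha^4\le s_\alpha$, and
\[
\E_S\big[e^{s_\alpha}\one\{s_\alpha>8K\rho\}\big]\le e^{-8K\rho}\,\E_S\,e^{2s_\alpha}\le e^{(e^2-9)K\rho}\le e^{-\Delta}\le\xi ,
\]
because $K\rho\ge\Delta$. Hence $\E_S\exp(2\eps mu_\alpha^4)\le\exp(8192\,\eps\Delta^4/m+\xi)$. Inserting this bound, \eqref{eq:Q} and~\eqref{eq:P} into~\eqref{eq:sum}, and using $1+x\le e^x$, we get
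\[
1+Z(\pi';N,z)\le(1+e\xi)^N\exp\big(\eps+8192\,\eps\Delta^4+m\xi\big).
\]
The lemma follows, since $eN+m\le7m^2$.
\end{proof}

\subsection{Concluding the proof}\label{sec:conclude}

Let $z_i=16^{L-i}\sigma^2$ and $\eps_i=Z(\pi_i;2n_i,z_i)$. By~\eqref{eq:param} we have $1+z_1\le\log^9n$, and so $(1+z_1)^{k/2}\le R^5$. Also $2n_1k^2\le R$. Grouping graphs by their number of vertices,
\[
\eps_1\le\sum_{v=3}^k(2n_1)^v(1+z_1)^{\binom v2}\Big(\frac{k^2}{m_1}\Big)^v\le\sum_{v\ge3}\Big(\frac{R^6}{m_1}\Big)^v\le\frac1R .
\]

Take $\Delta=4\log n$. For $i\ge2$ we have $\Delta\le\sqrt{m_i}$, $2n_i\le2m_i^2$, $32m_i=2n_{i-1}$ and $7m_i^22^{-\Delta}\le1/n$. If $\eps_{i-1}\le R^{-1/2}$, then Lemma~\ref{lem:step} gives
\[
\log(1+\eps_i)\le8193\,\Delta^4\eps_{i-1}+1/n\le1 .
\]
Since $e^x-1\le2x$ on $[0,1]$, it follows that
\[
\eps_i+1/n\le2\cdot10^4\,\Delta^4\,(\eps_{i-1}+1/n).
\]
Now $(2\cdot10^4\Delta^4)^L=\exp(O((\log\log n)^2))=R^{o(1)}$. By induction, $\eps_i\le R^{-1/2}$ for every $i\le L$.

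\medskip

Let $\mathcal G$ be the event that the labeling of $[n]$ is good, and let $b=1-\P(\mathcal G)$. Let $f$ be the density, with respect to $G(n,p)$, of the measure $\P(\{\Gamma_L([n])\in\cdot\,\}\cap\mathcal G)$. The functions $\chi_H$ form an orthonormal basis under $G(n,p)$. The coefficient of $f$ at $H$ is $\E[\chi_H\one_{\mathcal G}]$, which equals $1-b$ for the empty graph. By Parseval's identity and Lemma~\ref{lem:fourier},
\[
\|f-(1-b)\|_2^2\le Z(\pi_L;n,\sigma^2)\le\eps_L\le R^{-1/2}.
\]
Therefore
\[
\TV\big(\Gamma_L([n]),G(n,p)\big)\le b+\tfrac12\|f-(1-b)\|_1\le b+\tfrac12R^{-1/4},
\]
which tends to $0$ by Lemma~\ref{lem:good}. This proves Proposition~\ref{prop:main}. Together with Lemma~\ref{lem:embed}, it proves Theorem~\ref{th:hide}, and hence Theorem~\ref{th:main}(c).

\section{Block models}\label{sec:sbm}

We finish with the proof of Theorem~\ref{th:sbm}, which adds one more level to the construction. Let the types be $1,\dots,r$, with connection probabilities $p_{\alpha\beta}$. Each vertex draws its type as in the block model, and a vertex of type $\alpha$ receives the class $a=2^\alpha$. The sum $s=2^\alpha+2^\beta$ determines the unordered pair $\{\alpha,\beta\}$. For each such sum, every vertex also draws an independent label $\omega_s$ of depth $L$. Two vertices of types $\alpha$ and $\beta$ are joined according to their labels with index $2^\alpha+2^\beta$, using the kernel $\kappa_L$ for the density $p_{\alpha\beta}$.

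Given the types, the blocks are independent. By Proposition~\ref{prop:main}, each is within total variation $o(1)$ of a block with independent edges, uniformly in the types. There are at most $r^2$ blocks, so the whole graph is within $o(1)$ of $B_n$.

To embed it, use~\eqref{eq:embed} with $s$ ranging over the sums above, and with the map $\Phi_L$ for the corresponding density in each summand. As in the proof of Lemma~\ref{lem:embed}, the signs of the inner products reproduce the graph with probability tending to $1$. Normalizing the vectors does not change these signs, and the dimension used is at most $r^2nR^{11+o(1)}\le nR^{12}$. This proves Theorem~\ref{th:sbm}.

\end{document}
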